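# A short construction of a small Grothendieck algebra without the Nikodym property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Głodkowski and Widz proved that it is consistent with ¬CH that some Boolean algebra of size $\omega_1$ has the Grothendieck property but not the Nikodym property. We give a short proof of a stronger statement: such an algebra exists whenever there are a non-meagre set of reals and a non-null set of reals of size $\omega_1$. The construction uses no forcing. Talagrand's balanced algebras and his combinatorial lemma, on which the earlier constructions rest, are replaced by one application of the Hahn–Banach theorem.

## 1. Introduction

A *measure* on a Boolean algebra $\mathcal B$ is a bounded, finitely additive, real-valued function on $\mathcal B$. Let $K$ be the Stone space of $\mathcal B$. With the variation norm, the measures on $\mathcal B$ form the space $M(K)=C(K)^*$ of Radon measures on $K$. The algebra $\mathcal B$ has

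- the *Grothendieck property* if every weak\* convergent sequence in $M(K)$ converges weakly;
- the *Nikodym property* if every sequence of measures that tends to $0$ on each element of $\mathcal B$ is norm bounded.

### Previous results

Schachermayer [6] showed that the Nikodym property does not imply the Grothendieck property. Algebras with the Grothendieck property and without the Nikodym property were constructed

- by Talagrand [10] under CH;
- by Sobota and Zdomskyy [8] under $\mathfrak p=\mathfrak c$, of size $\mathfrak c$;
- by Głodkowski and Widz [5] in a forcing extension designed for the purpose, of size $\omega_1<\mathfrak c$.

To our knowledge there is no ZFC example; see the introduction of [9].

All three constructions follow Talagrand's scheme. They maintain a quantitative condition on the simultaneous approximation of finitely many sets by clopen sets, called being *balanced* in [5] and *property (T)* in [8]. Preserving this condition takes a finite extremal lemma and several layers of error estimates. In [5] these estimates are also built into an iterated forcing.

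### What is new

Let $\operatorname{non}(\mathcal M)$ and $\operatorname{non}(\mathcal N)$ be the least cardinalities of a non-meagre and of a non-null set of reals, respectively.

**Theorem 1.** *Assume $\operatorname{non}(\mathcal M)=\operatorname{non}(\mathcal N)=\omega_1$. Then there are a Boolean algebra $\mathcal B$ of size $\omega_1$ with the Grothendieck property and measures $\varphi_n$ on $\mathcal B$ with $\|\varphi_n\|=n$ such that, for every $A\in\mathcal B$,*
$$\varphi_n(A)=0\quad\text{for all but finitely many } n.$$
*In particular, $\mathcal B$ does not have the Nikodym property.*

CH implies the hypothesis, so Theorem 1 contains Talagrand's theorem. It also gives the main theorem of [5].

**Corollary 2.** *It is consistent with ¬CH that there is a Boolean algebra of size $\omega_1$ with the Grothendieck property but without the Nikodym property.*

*Proof.* It is classical that $\operatorname{non}(\mathcal M)=\operatorname{non}(\mathcal N)=\omega_1<\mathfrak c$ holds in the Sacks model and in the Miller model [2, §§11.5, 11.9].

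Alternatively, start from any model of ¬CH and add Cohen and random reals alternately, in a finite support iteration of length $\omega_1$. This forcing is ccc, so ¬CH persists and every Borel code appears at a countable stage. Hence the $\omega_1$ Cohen reals form a non-meagre set and the $\omega_1$ random reals form a non-null set. ∎

Three changes make the proof of Theorem 1 short.

1. The only condition carried through the recursion is the one in the theorem: $\varphi_n(A)$ is eventually $0$.
2. Each new set is first built as a $[0,1]$-valued function. The condition then becomes linear, and Hahn–Banach solves it exactly. An unused coordinate turns the function into a set.
3. The resulting extension lemma applies to every disjoint sequence and does not mention the measures whose convergence is to be destroyed. So it is enough to guess $\omega_1$ disjoint sequences, which Baire category and a first-moment estimate allow us to do.

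### Credit and tools

The measures $\varphi_n$, the chain of countable algebras, and the idea of repairing a new set away from the places where it is prescribed are Talagrand's [10]. Lemma 3 is a dual form of the classical local Khintchine inequality, which goes back to Zygmund; we include a proof. The first Grothendieck algebra of size less than $\mathfrak c$ is due to Brech [3]. Sobota [7] used cardinal characteristics to construct small algebras with the Nikodym property.

Apart from basic measure theory and functional analysis, we use one textbook result, in the same way as [5] and [8].

**Splitting lemma** (Kadec–Pełczyński–Rosenthal [1, §5.2]). *Every bounded sequence in $M(K)$ has a subsequence of the form $(\sigma_n+\theta_n)$, where the $\sigma_n$ are concentrated on pairwise disjoint Borel sets and $(\theta_n)$ converges weakly.*

In [1] this is stated in $L_1$, with $(\theta_n)$ uniformly integrable. The form above follows because every sequence in $M(K)$ lies in $L_1(m)$ for some Radon probability $m$, and bounded uniformly integrable sequences have weakly convergent subsequences.

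## 2. The extension lemma

This section uses no set-theoretic hypothesis. Let $\mathbb N=\{1,2,\dots\}$. Give $\Omega=\{-1,1\}^{\omega_1}$ the product $\sigma$-algebra and the coin-tossing measure $\lambda$. Every measurable function on $\Omega$ depends on only countably many coordinates.

We identify sets, and functions, that agree almost everywhere. Thus an *algebra* is a subalgebra of the measure algebra of $\lambda$, and "$A$ meets $B$" means $\lambda(A\cap B)>0$.

For $n\in\mathbb N$ let $r_n$ be the $n$-th coordinate function. For $f\in L_\infty(\lambda)$ put
$$\widehat f(n)=\int f r_n\,d\lambda .$$
By Bessel's inequality, $\widehat f\in\ell_2$. Call $f$ **fair** if $\widehat f(n)=0$ for all but finitely many $n$. A set is fair if its indicator is fair, and an algebra is fair if all its members are.

For $b\in\ell_2$, let $T_Nb$ be the sequence obtained from $b$ by replacing $b_n$ with $0$ for all $n>N$.

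**Lemma 3.** *Let $\lambda(B)>0$, $b\in\ell_2$ and $\varepsilon>0$. For every sufficiently large $N$ there is a function $g$ vanishing outside $B$ such that $\|g\|_\infty\le\varepsilon$ and $\widehat g=b-T_Nb$.*

*Proof.* A *cylinder* is a set obtained by fixing finitely many coordinates. Approximating $B$ by finite disjoint unions of cylinders, we find a cylinder $Q$ with $\lambda(Q\setminus B)\le\lambda(Q)/16$. For $p=1,2,4$, let $\|\cdot\|_p$ denote the $L_p$ norm for the normalized measure on $Q$.

Let $S=\sum a_nr_n$ be a finite sum. On $Q$ it is a constant plus a linear combination of independent symmetric signs, so expanding the fourth power gives $\|S\|_4^4\le3\|S\|_2^4$. Hölder's inequality $\|S\|_2^2\le\|S\|_1^{2/3}\|S\|_4^{4/3}$ then gives $\|S\|_1\ge\frac12\|S\|_2$. By Cauchy–Schwarz, $\|S1_{Q\setminus B}\|_1\le\frac14\|S\|_2$.

Hence, if $N$ is so large that $Q$ fixes no $r_n$ with $n>N$,
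$$\frac1{\lambda(Q)}\int_B|S|\,d\lambda\ \ge\ \frac14\|S\|_2\ \ge\ \frac14\Big(\sum_{n>N}a_n^2\Big)^{1/2}.$$
If $N$ is also so large that $\|b-T_Nb\|_{\ell_2}\le\varepsilon\lambda(Q)/4$, it follows that
$$\Big|\sum_{n>N}a_nb_n\Big|\le\varepsilon\int_B|S|\,d\lambda .$$
So $S|_B\mapsto\sum_{n>N}a_nb_n$ is a well-defined linear functional of norm at most $\varepsilon$ on a subspace of $L_1(B)$. By Hahn–Banach it is given by some $g\in L_\infty(B)$ with $\|g\|_\infty\le\varepsilon$. Extend $g$ by $0$ outside $B$. Taking $S=r_n$ shows that $\widehat g=b-T_Nb$. ∎

A **task** in an algebra $\mathcal A$ is a sequence $(H_k,L_k)_{k\in\mathbb N}$ of pairs of members of $\mathcal A$ in which the $H_k$ are pairwise disjoint, and possibly empty. A set $G$ **solves** the task if
$$G\cap H_k=L_k\cap H_k$$
holds for at least one of any two consecutive values of $k$.

**Lemma 4.** *Every task in a countable fair algebra $\mathcal A$ is solved by a set $G$ such that $\mathcal A\cup\{G\}$ generates a fair algebra.*

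*Proof.* **Step 1: reserving room for corrections.** Enumerate as $A_1,A_2,\dots$ the members of $\mathcal A$, if any, that meet infinitely many $H_k$. Choose $k_i$ so that $A_i$ meets $H_{k_i}$ and $k_{i+1}\ge k_i+2$. Put
$$D=\{k_1,k_2,\dots\},\qquad F=\bigcup_{k\in D}H_k,\qquad L=\bigcup_{k\notin D}(L_k\cap H_k).$$
The set $D$ contains no two consecutive integers, so any $G$ with $G\setminus F=L$ solves the task. A member of $\mathcal A$ that does not meet $F$ meets only finitely many $H_k$. Therefore
$$A\cap L\in\mathcal A\quad\text{whenever $A\in\mathcal A$ does not meet $F$.}\tag{1}$$

**Step 2: a function $f$ such that $f1_A$ is fair for all $A\in\mathcal A$.** Since $\mathcal A$ is countable, there are finite partitions $\mathcal P_1,\mathcal P_2,\ldots\subseteq\mathcal A$ of $\Omega$ such that each $A\in\mathcal A$ is a union of cells of $\mathcal P_j$ for all large $j$.

Start with $f_0=1_L+\frac12 1_F$. For $j\ge1$ we choose $f_j$ and $N_j$ so that $f_j=1_L$ outside $F$, $\|f_j-f_{j-1}\|_\infty\le2^{-j-2}$, and
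$$\widehat{f_j1_P}=T_{N_j}\big(\widehat{f_{j-1}1_P}\big)\qquad\text{for all }P\in\mathcal P_j.\tag{2}$$
We define $f_j$ separately on each cell $P$.

- If $P$ meets $F$, put $f_j=f_{j-1}-g$ on $P$. Here $g$ is given by Lemma 3 for $B=P\cap F$, $b=\widehat{f_{j-1}1_P}$, $\varepsilon=2^{-j-2}$ and $N=N_j$.
- If $P$ does not meet $F$, then $f_{j-1}1_P=1_{P\cap L}$ is already fair, by (1). Put $f_j=f_{j-1}$ on $P$.

In both cases every sufficiently large $N_j$ works, so one $N_j$ serves all the finitely many cells.

The $f_j$ converge uniformly to a function $f$ with $f=1_L$ outside $F$ and $\frac14\le f\le\frac34$ on $F$.

Fix $A\in\mathcal A$. By linearity, (2) holds with $A$ in place of $P$ for all $j$ from some $j_0$ on. Truncation preserves zero entries, so $\widehat{f_j1_A}(n)=0$ for all $j\ge j_0$ and $n>N_{j_0}$. Letting $j\to\infty$ shows that $f1_A$ is fair.

**Step 3: from the function to a set.** The function $f$, the $r_n$ and the members of $\mathcal A$ together depend on countably many coordinates. Use a sequence of other coordinates as the binary digits of a random variable $u$, uniformly distributed on $(0,1)$. Put
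$$G=\{u<f\}.$$
Then $G\setminus F=L$, so $G$ solves the task. Integrating out $u$ gives $\widehat{1_{A\cap G}}=\widehat{f1_A}$, so $A\cap G$ is fair for every $A\in\mathcal A$.

Each member of the algebra generated by $\mathcal A\cup\{G\}$ has the form $(A\cap G)\cup(A'\setminus G)$ with $A,A'\in\mathcal A$. Its indicator is $1_{A\cap G}+1_{A'}-1_{A'\cap G}$, which is fair. ∎

## 3. The algebra

From now on assume $\operatorname{non}(\mathcal M)=\operatorname{non}(\mathcal N)=\omega_1$. Partition $\mathbb N$ into consecutive intervals $I_1,I_2,\dots$ with $|I_k|=20\cdot2^k$. Then $\sum_k1/|I_k|=1/20$.

**Selectors.** Give $\Pi=\prod_kI_k$ the product of the uniform probability measures. This space is isomorphic to $[0,1]$ with Lebesgue measure, so it has a non-null subset of size $\omega_1$. Let $X$ be the closure of that subset under changes of finitely many coordinates. Then $|X|=\omega_1$, and:

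> **(a)** $X$ intersects every Borel set $Z\subseteq\Pi$ of positive probability.

Indeed, the finite modifications of members of $Z$ form a set of probability $1$, by Kolmogorov's zero–one law. This set intersects $X$, and hence so does $Z$.

**Lists.** Let $\mathcal A$ be a countably infinite algebra. A *list* in $\mathcal A$ is a sequence $w=(E_n,V_n)_{n\in\mathbb N}$ of pairs of members of $\mathcal A$ such that, for each $k$, the sets $E_n$ with $n\in I_k$ are pairwise disjoint.

The lists form a product of countably infinite discrete spaces, one for each block $I_k$. This is a copy of the Baire space, so we may fix a non-meagre set $W(\mathcal A)$ of $\omega_1$ lists. Then:

> **(b)** Every list in $\mathcal A$ agrees with some $w\in W(\mathcal A)$ on $I_k\cup I_{k+1}$ for infinitely many $k$.

Indeed, the lists that agree with a given one in this way form a dense $G_\delta$ set.

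A list $w=(E_n,V_n)_n$ and a selector $s\in\Pi$ determine a task $\tau(w,s)$:
$$H_k=E_{s(k)}\setminus\bigcup_{j<k}E_{s(j)},\qquad L_k=V_{s(k)}.\tag{3}$$

**The recursion.** We build an increasing chain $(\mathcal A_\alpha)_{\alpha<\omega_1}$ of countable fair algebras. Let $\mathcal A_0$ be generated by the sets $\{r_n=1\}$. It is fair because each of its members depends on finitely many coordinates. At limit stages take unions.

For bookkeeping, partition $\omega_1$ into uncountable sets $J_\alpha$, $\alpha<\omega_1$. Once $\mathcal A_\alpha$ is defined, assign the at most $\omega_1$ tasks $\tau(w,s)$, with $w\in W(\mathcal A_\alpha)$ and $s\in X$, to distinct stages $\beta\in J_\alpha$ with $\beta\ge\alpha$.

If a task has been assigned to $\beta$, it is a task in $\mathcal A_\beta$. Obtain $\mathcal A_{\beta+1}$ by adjoining the solution given by Lemma 4. Otherwise put $\mathcal A_{\beta+1}=\mathcal A_\beta$.

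The algebra $\mathcal B=\bigcup_{\alpha<\omega_1}\mathcal A_\alpha$ is fair, has size at most $\omega_1$, and satisfies:

> **(c)** For all $\alpha<\omega_1$, $w\in W(\mathcal A_\alpha)$ and $s\in X$, some $G\in\mathcal B$ solves $\tau(w,s)$.

## 4. Proof of Theorem 1

### The Nikodym property fails

Put $\varphi_n(A)=n\int_Ar_n\,d\lambda$ for $A\in\mathcal B$. Since $\{r_n=1\}\in\mathcal B$, we have $\|\varphi_n\|=n$. Since $\mathcal B$ is fair, $\varphi_n(A)$ is eventually $0$ for each $A\in\mathcal B$.

### The Grothendieck property holds

Identify $\mathcal B$ with the algebra of clopen subsets of its Stone space $K$. Suppose the Grothendieck property fails.

**Step 1: disjointly concentrated measures.** There is a weak\* null sequence $(\nu_n)$ in $M(K)$ that is not weakly null. Pass to a subsequence on which some functional in $M(K)^*$ stays bounded away from $0$. Then no further subsequence converges weakly.

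By the splitting lemma we may assume that $\nu_n=\sigma_n+\theta_n$ as in its statement. The sequence $\sigma_n=\nu_n-\theta_n$ converges weak\*. No subsequence of it tends to $0$ in norm, since the corresponding subsequence of $(\nu_n)$ would converge weakly. After dropping finitely many terms, $\inf_n\|\sigma_n\|>0$. Thus the measures
$$\mu_n=\pm\frac{\sigma_{2n}-\sigma_{2n+1}}{\|\sigma_{2n}\|+\|\sigma_{2n+1}\|}$$
are weak\* null, have norm $1$, and are concentrated on pairwise disjoint Borel sets. Choose the signs so that the positive part of each $\mu_n$ has mass at least $\frac12$.

**Step 2: guessing a list.** By regularity, there are clopen sets $V_n^*$ with $\mu_n(V_n^*)>0.4$, and pairwise disjoint compact sets $C_n$ with $|\mu_n|(C_n)>0.9$. For each $k$, the finitely many $C_n$ with $n\in I_k$ have pairwise disjoint clopen neighbourhoods $E_n^*$.

These countably many clopen sets lie in one $\mathcal A_\alpha$, so $(E_n^*,V_n^*)_n$ is a list in $\mathcal A_\alpha$. By (b), there are $w=(E_n,V_n)_n\in W(\mathcal A_\alpha)$ and an infinite set $R\subseteq\mathbb N$ such that
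$$\mu_n(V_n)>0.4\quad\text{and}\quad|\mu_n|(K\setminus E_n)<0.1\qquad\text{for all }k\in R,\ n\in I_k\cup I_{k+1}.\tag{4}$$

**Step 3: choosing a selector.** Define random variables on $\Pi$ by
$$Y_k(s)=\sum_{j<k}|\mu_{s(k)}|(E_{s(j)}).$$
For $j<k$, the coordinate $s(j)$ is uniform on $I_j$ and independent of $s(k)$. The sets $E_n$ with $n\in I_j$ are pairwise disjoint, and $|\mu_{s(k)}|$ is a probability measure. So the $j$-th summand has expectation at most $1/|I_j|$, and $\mathbb E\,Y_k\le1/20$. By Fatou's lemma,
$$\mathbb E\Big[\liminf_{k\in R,\ k\to\infty}(Y_k+Y_{k+1})\Big]\le0.1.$$
The lower limit is therefore less than $0.2$ on a Borel set of positive probability. By (a), there is $s\in X$ such that
$$Y_k(s)+Y_{k+1}(s)<0.2\qquad\text{for infinitely many }k\in R.\tag{5}$$

**Step 4: the contradiction.** By (c), some $G\in\mathcal B$ solves the task $\tau(w,s)=(H_k,L_k)_k$. Take any $k$ as in (5). For some $l\in\{k,k+1\}$, writing $n=s(l)$, we have $G\cap H_l=V_n\cap H_l$. By (3), (4) and (5),
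$$|\mu_n|(G\mathbin\triangle V_n)\le|\mu_n|(K\setminus H_l)\le|\mu_n|(K\setminus E_n)+Y_l(s)<0.3.$$
Hence $\mu_n(G)>0.4-0.3=0.1$. This happens for infinitely many $n$, although $G$ is clopen and $(\mu_n)$ is weak\* null. The contradiction shows that $\mathcal B$ has the Grothendieck property.

### The size is $\omega_1$

We know that $\mathcal B$ is infinite and $|\mathcal B|\le\omega_1$. If $\mathcal B$ were countable, $K$ would be an infinite compact metrizable space. It would contain a convergent sequence $x_n\to x$ with all $x_n\ne x$. Then $\delta_{x_n}\to\delta_x$ weak\* but not weakly, contrary to the Grothendieck property. So $|\mathcal B|=\omega_1$, and Theorem 1 is proved. ∎

## 5. A remark on Borel sets

The example in [5] consists of Borel subsets of the Cantor set. This is not needed for Corollary 2, but our algebra can be represented in the same way. In fact it embeds in $\mathcal P(\mathbb N)$. In turn, $\mathcal P(\mathbb N)$ embeds in the Borel algebra through any partition of the Cantor set into a sequence of nonempty Borel sets.

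The countable algebra $\mathcal A_0$ embeds in $\mathcal P(\mathbb N)$. So it suffices to show, in the setting of Lemma 4 with $\mathcal A\supseteq\mathcal A_0$, that any embedding $h\colon\mathcal A\to\mathcal P(\mathbb N)$ extends to the algebra generated by $\mathcal A\cup\{G\}$.

Since $\mathcal A$ is atomless, $h(A)$ is infinite for each nonzero $A\in\mathcal A$. Choose $Z\subseteq\mathbb N$ splitting each of these countably many sets, and put
$$G'=\bigcup_{k\notin D}h(L_k\cap H_k)\ \cup\ \bigcup_{k\in D}\big(Z\cap h(H_k)\big).$$
If $A\in\mathcal A$ meets $F$, then $A\cap G$ and $A\setminus G$ are nonzero, because $\frac14\le f\le\frac34$ on $F$. Also $h(A)\cap G'$ and $h(A)\setminus G'$ are nonempty, by the choice of $Z$. If $A$ does not meet $F$, it meets only finitely many $H_k$, so $A\cap G\in\mathcal A$ and $h(A)\cap G'=h(A\cap G)$.

In both cases, $A\cap G$ is zero exactly when $h(A)\cap G'$ is empty, and $A\setminus G$ is zero exactly when $h(A)\setminus G'$ is empty. This is Sikorski's criterion [4, §5] for $h$ to extend to an embedding that sends $G$ to $G'$.
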